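# A short proof of the Yan–Levin concentration bound for powers of a random matrix

Claude

*Autonomous unpublished manuscript*

## Abstract

Error bounds for spectral estimators often reduce to bounds on $x^\top H^k y$, where $H$ is a noise matrix with independent entries and $x,y$ are fixed unit vectors. Yan and Levin (2025) proved a concentration inequality for these forms whose variance term does not depend on the coherence of $x$ and $y$. Their proof uses a long graph-counting argument followed by a decomposition of the two vectors. We give a self-contained proof of about one page, using only the Cauchy–Schwarz and Markov inequalities. It has smaller logarithmic factors and does not require the entries to be symmetrically distributed, which confirms a conjecture of Yan and Levin. We also show by example that the inequality does not carry over to symmetric matrices.

## 1 INTRODUCTION

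In many estimation problems one observes

$$M=M^\star+H\in\mathbb R^{n\times n},\tag{1}$$

where $M^\star$ has low rank and $H$ is noise. The leading eigenvalues and eigenvectors of $M$ then serve as estimates of those of $M^\star$. A Neumann series expresses their errors through the forms $x^\top H^ky$ (Eldridge et al., 2018; Chen et al., 2021). Any dependence on $\|x\|_\infty$ or $\|y\|_\infty$ in a bound for these forms becomes a dependence on the coherence of the signal. This paper gives a simple account of that dependence.

### 1.1 Background and notation

Let $M^\star=\sum_{j=1}^r\lambda_j^\star u_j^\star u_j^{\star\top}$ have rank $r$, with orthonormal $u_j^\star$. Its incoherence parameter is $\mu=n\max_j\|u_j^\star\|_\infty^2$. Write $\lambda^\star_{\min}=\min_j|\lambda_j^\star|$ and $\kappa=\max_j|\lambda_j^\star|/\lambda^\star_{\min}$. Let $\lambda_1,\dots,\lambda_r$ be the $r$ eigenvalues of $M$ of largest modulus, with unit eigenvectors $u_1,\dots,u_r$.

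Suppose the entries of $H$ are independent and centered, with variance at most $\sigma^2$ and magnitude at most $B$. For $r=1$ and a strong enough signal, Chen et al. (2021, Corollary 1) showed that with high probability

$$|\lambda_1-\lambda_1^\star|\lesssim\max\{\sigma\sqrt{n\log n},\,B\log n\}\sqrt{\mu/n}.$$

Yan and Levin (2025) removed $\mu$ from the term involving $\sigma$. Their main theorem (Theorem 3 there) assumes in addition that each entry is symmetrically distributed and that $B\ll\sigma\sqrt{n/\log^3n}$. It states that for fixed unit vectors $x,y$, with probability $1-\tilde O(n^{-40})$, all integers $2\le k\le20\log n$ satisfy

$$\big|x^\top H^ky-\mathbb E\,x^\top H^ky\big|\lesssim c_2^k(\log n)^2\max\left\{\sqrt{\frac{(\sigma^2n\log^3n)^k}{n}},\ (B\log^3n)^k\|x\|_\infty\|y\|_\infty\right\},\tag{2}$$

where $c_2$ is a universal constant.

Their proof first bounds high moments in terms of the support sizes of $x$ and $y$. This takes nine lemmas, involving two auxiliary graphs, a coloring scheme, inductions over trees and forests, and a procedure for removing cycles. Each vector is then split into $O(\log n)$ pieces according to the size of its entries. We know of no other proof of Equation (2). Recent estimates for bilinear forms concern other models, namely Hermitian noise (Geng et al., 2026; Liu et al., 2026) and random splittings of a dense matrix (Bao et al., 2026).

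Our proof also starts by expanding the $p$-th moment over $p$ walks of length $k$. It then makes two moves:

1. We mark the first two occurrences of each index and of each matrix entry. The terms with a given pattern of equal indices are then bounded by a product of $p$ weights, one for each walk.
2. We note that the third or later use of an entry $H_{ij}$ is also a third or later visit to both $i$ and $j$. This bounds the weight of each walk separately.

We never need to study the graph formed by the walks or to decompose the vectors.

Several ingredients are well known. Moment expansions of such forms appear in Tao (2013), Erdős et al. (2013) and Chen et al. (2021), as well as in Yan and Levin (2025). Distinguishing first, second and later traversals of an edge goes back at least to Füredi and Komlós (1981). Summing out a repeated index by Cauchy–Schwarz is standard. Sharing vertex and edge factors among the pieces of a walk, so that each piece can be bounded alone, is used for graph matrices by Hsieh et al. (2023, Section 3). Our contribution is the particular assignment of $\ell_2$ and $\ell_\infty$ weights, together with the observation that it yields Equation (2).

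Section 2 gives the assumptions and two elementary inequalities. Section 3 states the main results, Section 4 derives perturbation bounds from them, and Section 5 discusses what remains open. All proofs are in the appendices. The whole proof of Equation (2) is in Appendices A and B.

**Notation.** We take $n\ge3$, use natural logarithms, and write $[n]=\{1,\dots,n\}$. The $i$-th coordinate of a vector $z$ is $z(i)$, the all-ones vector is $\mathbf 1$, and $\|H\|$ is the operator norm. The symbols $\lesssim$ and $O(\cdot)$ hide universal constants, $\tilde O(\cdot)$ also hides powers of $\log n$, and $f\ll g$ means $f/g\to0$.

## 2 MODEL AND ASSUMPTIONS

We work with the model in Equation (1). The parameters $\sigma,B>0$ may vary with $n$.

### 2.1 Assumptions

**Assumption 1.** The $n^2$ entries of $H$ are independent, and for all $i,j\in[n]$:

1. **(Zero mean)** $\mathbb EH_{ij}=0$.
2. **(Variance)** $\mathbb EH_{ij}^2\le\sigma^2$.
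3. **(Magnitude)** $|H_{ij}|\le B$, where $B\le\sigma\sqrt n$.

**Remark 1.** For large $n$, Assumption 1 is weaker than the hypotheses of Equation (2). In particular, it does not ask for symmetric distributions. Yan and Levin (2025, Remark 2) conjectured that this condition could be dropped. Without it, the results cover the centered Bernoulli noise of directed networks and matrix completion.

**Remark 2.** Yan and Levin also work with bounded entries throughout. They note that truncation handles symmetrically distributed entries with $\mathbb P(|H_{ij}|>B)\le c_bn^{-12}$. The same reduction applies here: the matrix with entries $H_{ij}\mathbb I\{|H_{ij}|\le B\}$ satisfies Assumption 1, and it equals $H$ outside an event of probability at most $c_bn^{-10}$.

### 2.2 Preliminaries

Let $m\ge2$ be an integer. Assumption 1 gives

$$\mathbb E|H_{ij}|^m\le\sigma^2B^{m-2}.\tag{3}$$

For vectors $z_1,\dots,z_m\in\mathbb R^n$, the Cauchy–Schwarz inequality gives

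$$\sum_{i=1}^n\big|z_1(i)\cdots z_m(i)\big|\le\|z_1\|_2\,\|z_2\|_2\prod_{j=3}^m\|z_j\|_\infty.\tag{4}$$

In both inequalities, the first two factors each cost a second-moment norm and every later factor costs a supremum norm. This is the reason for marking two occurrences.

## 3 MAIN RESULTS

For unit vectors $x,y\in\mathbb R^n$ and an integer $k\ge1$, define

$$R_k=\max\left\{\sigma^kn^{(k-1)/2},\ B^k\|x\|_\infty\|y\|_\infty\right\}.$$

### 3.1 Asymmetric noise matrix

We begin with a moment bound.

**Theorem 1.** *Let $H$ satisfy Assumption 1 and let $x,y$ be fixed unit vectors. For all integers $k,p\ge1$, with $N=p(k+1)$,*

$$\big|\mathbb E\,(x^\top H^ky)^p\big|\le N^NR_k^p.$$

The factor $N^N$ bounds the number of patterns of equalities among $N$ indices. The two terms of $R_k$ come from two kinds of walk. A walk that only repeats entries already used twice costs $B^k\|x\|_\infty\|y\|_\infty$. Any other walk collects more factors of $\sigma$ than of $\sqrt n$, and so costs at most $\sigma^kn^{(k-1)/2}$.

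Markov's inequality with $N$ of order $\log n$ now gives the main result.

**Theorem 2.** *Let $H$ satisfy Assumption 1 and let $x,y$ be fixed unit vectors. With probability at least $1-20n^{-40}\log n$, all integers $1\le k\le20\log n$ satisfy*

$$\big|x^\top H^ky\big|\le(225\log n)^{k+1}R_k\tag{5}$$

*and*

$$\big|x^\top H^ky-\mathbb E\,x^\top H^ky\big|\le2\,(225\log n)^{k+1}R_k.\tag{6}$$

*In particular, Equation (2) holds with $c_2=225$.*

The two terms in Equation (2) carry the powers $3k/2+2$ and $3k+2$ of $\log n$. Equation (6) lowers both to $k+1$. The uncentered form and the case $k=1$ need no separate argument.

### 3.2 Symmetric noise matrix

Our proof uses the fact that an entry of $H$ determines an *ordered* pair of indices. For a symmetric matrix $W$ this fails. The last step of the walk $1,2,1,2$ is the third use of $W_{12}$, yet its ends are only the second visits to $1$ and $2$. Backtracking walks in fact make the inequality itself fail.

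**Proposition 1.** *Let $W$ be symmetric with zero diagonal. Let its entries above the diagonal be independent, equal to each of $1$ and $-1$ with probability $1/(2\sqrt n)$, and zero otherwise. Then $\mathbb E(W^3)_{12}=0$, and for all large $n$,*

$$\mathbb P\left(|(W^3)_{12}|\ge\sqrt n\right)\ge\frac1{4\sqrt n}.$$

**Remark 3.** Theorem 4 of Yan and Levin (2025) asserts Equation (2) for symmetric matrices, with $2c_2$ in place of $c_2$ and failure probability $\tilde O(n^{-20})$. The matrix above meets its hypotheses with $\sigma^2=n^{-1/2}$ and $B=1$. For $k=3$ and the first two standard basis vectors, the asserted bound is $\tilde O(n^{1/4})$. That extension therefore does not hold as stated. The example has no bearing on their results for asymmetric noise.

## 4 APPLICATIONS

Inserting Theorem 2 into the Neumann series argument of Chen et al. (2021) gives perturbation bounds with no symmetry condition on the noise distribution.

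**Theorem 3.** *Let $H$ satisfy Assumption 1, suppose that $\lambda^\star_{\min}\ge675\,\sigma\sqrt n\log n$, and fix a unit vector $a\in\mathbb R^n$. With probability $1-O(n^{-38})$, every $l\in[r]$ satisfies*

$$\left|a^\top u_l-\sum_{j=1}^r\frac{\lambda_j^\star\,u_j^{\star\top}u_l}{\lambda_l}\,a^\top u_j^\star\right|\lesssim\frac{\kappa\sqrt r\log^2n}{\lambda^\star_{\min}}\max\left\{\sigma,\ B\|a\|_\infty\sqrt{\frac\mu n}\right\}.\tag{7}$$

*If $r=1$, then with the same probability,*

$$|\lambda_1-\lambda_1^\star|\lesssim\max\left\{\sigma,\ \frac{B\mu}n\right\}\log^2n.\tag{8}$$

**Remark 4.** Equations (7) and (8) are the counterparts of Theorems 5 and 6 and Corollary 2 of Yan and Levin (2025). When $B\lesssim\sigma n/\mu$, Equation (8) gives the coherence-free rate $\sigma\log^2n$, where they state $\sigma\log^5n$.

## 5 DISCUSSION

The dependence on coherence in Equation (2) can be read off one walk at a time, once the first two occurrences of each index and entry are marked. We counted patterns crudely and did not optimize the constants or the power of $\log n$. For $k=1$, Bernstein's inequality gives a smaller power. For symmetric matrices, Proposition 1 shows that a bound valid for sparse noise needs a further term that accounts for backtracking. We have not determined that term.

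## A PROOF OF THEOREM 1

**Step 1. Expand the moment and group its terms.** Call the $N$ elements of $\mathcal I=[p]\times\{0,1,\dots,k\}$ *sites*. For each $q\in[p]$ and $l\in[k]$ there is a *step* $t$ with tail $t^-=(q,l-1)$ and head $t^+=(q,l)$. The sites and steps with a given $q$ form a *walk*. Order the sites lexicographically. Order the steps by their tails, which is the same as ordering them by their heads.

To the site $s=(q,l)$ attach the vector $z_s=x$ if $l=0$, and $z_s=y$ if $l=k$. At the remaining sites, called *interior*, put $z_s=\mathbf 1$. Then

$$\mathbb E\,(x^\top H^ky)^p=\sum_{J:\mathcal I\to[n]}\ \prod_{\text{sites }s}z_s(J(s))\ \cdot\ \mathbb E\prod_{\text{steps }t}H_{J(t^-),J(t^+)}.$$

Each $J$ partitions $\mathcal I$ into its nonempty level sets, which we call *blocks*. Let $S_\pi$ be the sum of the terms whose partition is $\pi$. There are at most $N^N$ partitions, so it suffices to prove that $|S_\pi|\le R_k^p$.

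Fix $\pi$. Put two steps in the same *class* if their tails share a block and their heads share a block, that is, if they use the same entry of $H$. If some class has only one step, then $S_\pi=0$, because the entries are independent and centered. We may therefore assume that every class has at least two steps. Every block then has at least two sites, since each site is an end of some step, and distinct steps have distinct tails and distinct heads.

**Step 2. Mark the first two occurrences.** Mark the first two sites of every block and the first two steps of every class. Give each site $s$ and each step $t$ a weight:

$$w(s)=\begin{cases}\|z_s\|_2&\text{if $s$ is marked,}\\ \|z_s\|_\infty&\text{otherwise,}\end{cases}\qquad\qquad w(t)=\begin{cases}\sigma&\text{if $t$ is marked,}\\ B&\text{otherwise.}\end{cases}$$

By independence and Equation (3), each expectation in $S_\pi$ is at most $\prod_tw(t)$ in absolute value. Take absolute values, drop the requirement that different blocks receive different indices, and apply Equation (4) to each block. This gives

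$$|S_\pi|\le\prod_tw(t)\prod_{V\in\pi}\ \sum_{i=1}^n\ \prod_{s\in V}|z_s(i)|\le\prod_tw(t)\prod_sw(s).$$

It remains to show that the weights in any one walk have product at most $R_k$.

**Step 3. Bound one walk.** The key fact is that

$$\textit{both ends of an unmarked step are unmarked.}\tag{A.1}$$

Indeed, an unmarked step $t$ has two earlier steps in its class. Their tails are two earlier sites in the block of $t^-$, and their heads are two earlier sites in the block of $t^+$.

Consider a walk with $m$ marked steps. If $m=0$, then by Equation (A.1) none of its sites is marked. Its weights have product $B^k\|x\|_\infty\|y\|_\infty\le R_k$.

If $m\ge1$, then by Equation (A.1) each marked interior site joins two consecutive marked steps. It is thus the head of a marked step other than the last marked step of the walk, so there are at most $m-1$ such sites. Each has weight $\|\mathbf 1\|_2=\sqrt n$, and every other site has weight at most $1$. Since $B\le\sigma\sqrt n$, the product of the weights is at most

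$$\sigma^mB^{k-m}n^{(m-1)/2}\le\sigma^kn^{(k-1)/2}\le R_k.\qquad\blacksquare$$

## B PROOF OF THEOREM 2

Fix $1\le k\le20\log n$ and write $X=x^\top H^ky$. Let $p$ be the smallest even integer with $N=p(k+1)\ge40\log n$. Then $N\le40\log n+2(k+1)\le82\log n$, so $eN\le225\log n$. By Markov's inequality and Theorem 1,

$$\mathbb P\left(|X|>(225\log n)^{k+1}R_k\right)\le\frac{\mathbb EX^p}{(eN)^NR_k^p}\le e^{-N}\le n^{-40}.$$

A union bound over $k$ proves Equation (5). Theorem 1 with $p=1$ gives

$$|\mathbb EX|\le(k+1)^{k+1}R_k\le(225\log n)^{k+1}R_k,$$

and Equation (6) follows by the triangle inequality. Finally, $(\log n)^{k+1}\le(\log n)^{3k/2+2}\le(\log n)^{3k+2}$. Hence Equation (6) implies Equation (2) with $c_2=225$ and implied constant $450$. $\blacksquare$

## C PROOF OF PROPOSITION 1

The mean vanishes because $W$ and $-W$ have the same distribution. Separating the walks that use $W_{12}$ from the others gives

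$$(W^3)_{12}=W_{12}\,(W_{12}^2+D)+Z,\qquad D=\sum_{i\ge3}(W_{1i}^2+W_{2i}^2),\qquad Z=\sum_{i,j\ge3}W_{1i}W_{ij}W_{j2}.$$

The variable $D$ is binomial with mean $2(n-2)/\sqrt n$. By Chebyshev's inequality, $\mathbb P(D\ge\sqrt n)\ge1/2$ for large $n$.

The pair $(D,Z)$ is independent of $W_{12}$. Conditionally on this pair, with probability at least $1/(2\sqrt n)$ we have both $|W_{12}|=1$ and $W_{12}Z\ge0$. In that case $|(W^3)_{12}|\ge D$. Multiplying the two probabilities proves the claim. $\blacksquare$

## D PROOF OF THEOREM 3

This appendix uses two published results.

* The matrix Bernstein inequality (Tropp, 2015, Theorem 6.1.1), applied to the entries of $H$, gives for every $t\ge0$
$$\mathbb P(\|H\|\ge t)\le2n\exp\left(-\frac{t^2/2}{n\sigma^2+Bt/3}\right).$$
* If $\|H\|<\lambda^\star_{\min}/2$, then each of $\lambda_1,\dots,\lambda_r$ lies within $\|H\|$ of one of $\lambda_1^\star,\dots,\lambda_r^\star$ (Chen et al., 2021, Lemma 2).

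**Step 1. Expand the eigenvector.** Put $L=225\log n$ and $\theta=L\sigma\sqrt n$, so that $\lambda^\star_{\min}\ge3\theta$. Since $B\le\sigma\sqrt n$, the first result gives $\|H\|\le\theta$ with probability at least $1-2ne^{-L}$. On this event, the second result gives $|\lambda_l|\ge\frac23\lambda^\star_{\min}\ge2\theta$. Solving $(\lambda_lI-H)u_l=M^\star u_l$ by a Neumann series yields

$$u_l=\sum_{j=1}^r\frac{\lambda_j^\star\,u_j^{\star\top}u_l}{\lambda_l}\sum_{k\ge0}\frac{H^ku_j^\star}{\lambda_l^k}.\tag{D.1}$$

**Step 2. Sum the series.** Apply Theorem 2 with $x=a$ and $y=u_j^\star$ for each $j\in[r]$. Since $r\le n$, the total failure probability is $O(n^{-38})$. Put $R=\max\{\sigma,B\|a\|_\infty\sqrt{\mu/n}\}$, so that $R_k\le R(\sigma\sqrt n)^{k-1}$.

For $1\le k\le20\log n$, Equation (5) gives $|a^\top H^ku_j^\star|\le L^2R\,\theta^{k-1}$. For larger $k$ we use $|a^\top H^ku_j^\star|\le\theta^k\le\sqrt n\,L^2R\,\theta^{k-1}$. Therefore

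$$\sum_{k\ge1}\frac{|a^\top H^ku_j^\star|}{|\lambda_l|^k}\le\frac{L^2R}{|\lambda_l|}\left(\sum_{k\ge1}2^{1-k}+\sqrt n\sum_{k>20\log n}2^{1-k}\right)\le\frac{3L^2R}{|\lambda_l|}.\tag{D.2}$$

**Step 3. Conclude.** By Cauchy–Schwarz, $\sum_j|\lambda_j^\star u_j^{\star\top}u_l|/|\lambda_l|\le\frac32\kappa\sqrt r$. Multiply Equation (D.1) by $a^\top$, move the terms with $k=0$ to the left, and apply Equation (D.2). This proves Equation (7).

Now let $r=1$ and take $a=u_1^\star$. Equation (D.1) shows that $u_1^{\star\top}u_1\ne0$, since otherwise $u_1=0$. Multiplying that equation by $\lambda_1u_1^{\star\top}/(u_1^{\star\top}u_1)$ gives

$$\lambda_1-\lambda_1^\star=\lambda_1^\star\sum_{k\ge1}\frac{u_1^{\star\top}H^ku_1^\star}{\lambda_1^k}.$$

By Equation (D.2), the right side is at most $\frac92L^2\max\{\sigma,B\mu/n\}$ in absolute value. This proves Equation (8). $\blacksquare$
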